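\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\rlh}{\mathord{\rightleftharpoons}}
\newcommand{\dar}{\mathord{\downarrow}}
\newcommand{\al}{\alpha}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tVar}{\widetilde{\operatorname{Var}}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Stratified Picard--Lefschetz formulae]{A Short Proof of the Stratified
Picard--Lefschetz Formulae with Twisted Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vassiliev reduced the local twisted homology groups at a stratified Morse
singularity, with their variation operators, monodromy and intersection forms,
to the same data on a transversal slice. A shorter proof of these reduction
theorems is given, in their full generality. It needs no induction and rests on
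two facts: the locally finite homology is concentrated over a Lefschetz
thimble, and the variation operator belongs to an exact sequence which splits
when the stratum has positive dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a stratified analytic subvariety of $\C^n$, and let $X_t$ be the
level hypersurfaces of a holomorphic function. When $t$ goes round a value at
which $X_t$ is tangent to a stratum, the homology of the complement of
$A\cup X_t$ undergoes a monodromy. This monodromy governs the branching of
integrals over cycles in the complement. If the integrand is multivalued, the
homology must be taken with coefficients in a local system.

Formulae of Picard--Lefschetz type for such problems go back to Pham
\cite{Ph}; see \cite{V3} and \cite{BP} for later accounts and applications. For
an arbitrary stratified Morse singularity, Vassiliev reduced the question to a
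transversal slice of the stratum. He did this in \cite{V1} for the homology of
$A\cap X_t$ and in \cite{V2} for the twisted homology of the complement. Our
subject is the main result of \cite{V2}, which is stated there as Theorems 1,
1$'$, 2, 3 and 4.

The proof in \cite{V2}, the only one known to us, adds the directions along the
stratum one at a time. It replaces the ball by a polydisc, builds four kinds of
cycles at each step, finds the operators by deforming contours, and computes
the remaining homology by a spectral sequence split by an involution. We use
two geometric steps instead.
\begin{enumerate}
\item The complement is projected to the stratum. Apart from the piece over the
thimble of a sum of squares, it is cut into pieces which are acyclic for
elementary reasons. This gives one of the four homology groups together with
its monodromy, and a second one by duality (\S\,3).
\item The variation is a boundary operator for the total space of the family,
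and that space is homotopy equivalent to a product. One circle in the stratum
splits the resulting exact sequence (\S\,4).
\end{enumerate}
All remaining formulae, including their signs, then follow by linear algebra.

Several ingredients are borrowed. The adapted coordinates, the acyclicity of
the singular slices, and the sweeping of cycles over a real segment and over
the imaginary axis come from \cite{V1}, \cite{V2}. The description of variation
as a boundary operator is classical for isolated hypersurface singularities
\cite{M}, \cite{L}; see \cite{T} for stratified spaces and \cite{Ma2} for
sheaves. Step (1) is akin to the product theorem for Morse data \cite{GM} and
to the Sebastiani--Thom isomorphism \cite{Ma1}, but neither is used. From
stratification theory we need only transversality, Thom's first isotopy lemma
and the local conic structure, all of which \cite{V2} uses too.
\medskip

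{\bf Agreements.} $H^{lf}_*$ is the homology of locally finite chains
(Borel--Moore homology). Our groups are not reduced. The reduction adopted in
\cite{V2} matters only for constant coefficients, where it deletes the class of
a point and the fundamental class from both sides of (\ref{stab2}). The sign
$\Box$ closes a proof or a quoted statement.

\section{Basic objects and the problem}

Fix an analytic Whitney stratification of a subvariety $A\subset\C^n$, and
count $\C^n\setminus A$ as one more stratum. Let $a$ be a point of a stratum
$\sigma\subset A$ of codimension $m$. Let $f$ be holomorphic near $a$, with
$f(a)=0$ and $df(a)\ne0$, and put $X_t=f^{-1}(t)$.
\medskip

{\bf Definition} (see \cite{GM}). The point $a$ is a {\it Morse singularity} of
$f$ on $A$ if it is a non-degenerate critical point of $f|_\sigma$, and $df(a)$
is non-zero on every limit at $a$ of tangent planes to any other stratum.
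\medskip

As in \cite{V2}, we take complex submanifolds
$T=T^m\subset T^{m+1}\subset\dots\subset T^n=\C^n$, $\dim T^r=r$, meeting
$\sigma$ transversally at $a$, and assume that $a$ is a Morse singularity of
$f$ on every $A\cap T^r$. Let $B$ be a small closed ball centred at $a$, let
$D=\{|t|\le\delta\}$ be a disc which is small compared with $B$, and let
$C=\partial D$. Put
$$Y_t(r)=B\cap T^r\setminus(A\cup X_t),\qquad Y(r)=Y_\delta(r).$$
These are manifolds whose boundaries lie in $\partial B$.

Let $L_\al$, $\al=(\al_1,\dots,\al_\nu)$, be the local system with fibre $\C$
which has monodromy $\al_1$ around $X_t$ and $\al_2,\dots,\al_\nu$ around the
components of $A$ of codimension one. Thus
\begin{equation}\label{ls}
L_\al=L_{\hat\al}\otimes(f-t)^*L_{\al_1},
\end{equation}
where $L_{\hat\al}$ is a local system on $B\setminus A$ and $L_{\al_1}$ is one
on $\C^\times=\C\setminus0$. Formula (\ref{ls}) defines $L_\al$ on the total
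space of the family, the value $t=0$ included. The dual system is $L_{\al^*}$,
where $\al^*=(\al_1^{-1},\dots,\al_\nu^{-1})$. The four groups under study are
\begin{align*}
\cH_{i,\al}(r)&=H^{lf}_i(Y(r);L_\al),&
\bar\cH_{i,\al}(r)&=H^{lf}_i(Y(r),\partial Y(r);L_\al),\\
\chi_{i,\al}(r)&=H_i(Y(r);L_\al),&
\bar\chi_{i,\al}(r)&=H_i(Y(r),\partial Y(r);L_\al).
\end{align*}
Indices and coefficients will be dropped when they are clear. Let
$\tilde J_r:\cH(r)\to\bar\cH(r)$ and $J_r:\chi(r)\to\bar\chi(r)$ be the natural
maps.

The $Y_t(r)$ form a fibre bundle over $D\setminus0$, and their boundaries form
a trivial bundle over $D$. Transport along $C$, chosen to agree with a
trivialization of the latter bundle, gives a homeomorphism $h$ of $Y(r)$. It
acts on twisted chains and fixes the chains in $\partial Y(r)$. Hence $h-\Id$
induces the {\it variation operators}
$$\tVar_r:\bar\cH(r)\to\cH(r),\qquad \Var_r:\bar\chi(r)\to\chi(r).$$
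The {\it monodromy operators} induced by $h$ on $\cH,\bar\cH,\chi,\bar\chi$ are
\begin{equation}\label{mons}
\begin{aligned}
M_r&=\Id+\tVar_r\tilde J_r,&\qquad \bar M_r&=\Id+\tilde J_r\tVar_r,\\
\mu_r&=\Id+\Var_rJ_r,& \bar\mu_r&=\Id+J_r\Var_r.
\end{aligned}
\end{equation}
As usual, none of these data changes when $\delta$ is decreased, or when $B$ is
decreased and $\delta$ with it.

Poincar\'e--Lefschetz duality gives perfect intersection pairings
$$\cH_{i,\al}(r)\otimes\bar\chi_{2r-i,\al^*}(r)\to\C,\qquad
\bar\cH_{i,\al}(r)\otimes\chi_{2r-i,\al^*}(r)\to\C.$$
They are invariant under monodromy, and
$\langle\tilde J_rx,\zeta\rangle=\langle x,J_r\zeta\rangle$.
\medskip

{\bf Proposition 1} (cf. \cite{V2}, Proposition 1). {\it If
$\xi\in\bar\cH_{i,\al}(r)$ and $y\in\bar\chi_{2r-i,\al^*}(r)$, then}
\begin{equation}\label{adj}
\langle\xi,\Var_ry\rangle=-\langle\tVar_r\xi,\bar\mu_ry\rangle.
\end{equation}

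{\it Proof.} Represent $\xi$ and $y$ by cycles in general position. Their
boundaries are disjoint and are fixed by $h$. So the intersection numbers
$\xi\cdot y$, $\xi\cdot hy$ and $h\xi\cdot hy$ are defined, and the first equals
the last. Hence $\xi\cdot(hy-y)=-(h\xi-\xi)\cdot hy$. \quad$\Box$
\medskip

The problem is to express all these groups, operators and pairings for $r=m+l$
in terms of the slice $T$.

\section{Main results}

Theorems 1--4 below are those of \cite{V2} and keep their numbers. They hold
for every $\al$, every $i$ and every $l=1,\dots,n-m$. As in \cite{V2}, {\it
almost canonical} means that the maps are determined by a choice of adapted
coordinates (\S\,3.1), and that $\Sigma^l,\dar^l,\rlh_l,\infty_l$ all change
sign when one coordinate along $\sigma$ does.
\medskip

{\bf Theorem 1.} {\it There exist almost canonical isomorphisms}
\begin{equation}\label{stab}
\begin{aligned}
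\Sigma^l&:\cH_{i,\al}(m)\to\cH_{i+l,\al}(m+l),\\
\dar^l&:\bar\chi_{i,\al}(m)\to\bar\chi_{i+l,\al}(m+l).
\end{aligned}
\end{equation}

For $l=0$ we let both maps be the identity. If $\al_1=1$, put
$$\psi_{i,\al}=H_i(B\cap T\setminus A;L_{\hat\al}),\qquad
\Phi_{i,\al}=H^{lf}_i(B\cap T\setminus A,\partial B\cap T\setminus
A;L_{\hat\al}).$$
If $\al_1\ne1$, put $\psi_{i,\al}=\Phi_{i,\al}=0$. In both cases $\Phi_{i,\al}$
is dual to $\psi_{2m-i,\al^*}$.
\medskip

{\bf Theorem 1$'$.} {\it There exist almost canonical decompositions}
\begin{equation}\label{stab2}
\begin{aligned}
\bar\cH_{i+l,\al}(m+l)&\simeq\cH_{i,\al}(m)\oplus\Phi_{i-l,\al}\oplus
\Phi_{i-l+1,\al},\\
\chi_{i+l,\al}(m+l)&\simeq\bar\chi_{i,\al}(m)\oplus\psi_{i+l,\al}\oplus
\psi_{i+l-1,\al}.
\end{aligned}
\end{equation}

The inclusions of the first summands in these two rows are written $\rlh_l$ and
$\infty_l$.
\medskip

{\bf Theorem 2.} {\it
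a) $\tilde J_{m+l}\circ\Sigma^l=\rlh_l\circ((-1)^lM_m-\Id)$.

b) $J_{m+l}\circ\infty_l=\dar^l\circ((-1)^l\bar\mu_m-\Id)$, and $J_{m+l}$
vanishes on both summands $\psi$.}
\medskip

{\bf Theorem 3.} {\it
a) $\tVar_{m+l}\circ\rlh_l=\Sigma^l$, and $\tVar_{m+l}$ vanishes on both
summands $\Phi$.

b) $\Var_{m+l}\circ\dar^l=\infty_l$.}
\medskip

{\bf Corollary 1.} {\it The operators $\bar M_{m+l}$ and $\mu_{m+l}$ are the
identity on the summands $\Phi$ and $\psi$, and}
\begin{align*}
M_{m+l}\Sigma^l&=(-1)^l\Sigma^lM_m,&
\bar M_{m+l}\rlh_l&=(-1)^l\rlh_lM_m,\\
\bar\mu_{m+l}\dar^l&=(-1)^l\dar^l\bar\mu_m,&
\mu_{m+l}\infty_l&=(-1)^l\infty_l\bar\mu_m.
\end{align*}

{\bf Theorem 4.} {\it Let $x\in\cH_{i,\al}(m)$ and
$y\in\bar\chi_{2m-i,\al^*}(m)$.

A) $\langle\Sigma^lx,\dar^ly\rangle=(-1)^{l(i+1)+l(l-1)/2}\langle x,y\rangle$.

B) In the pairing of $\bar\cH_{i+l,\al}(m+l)$ with $\chi_{2m-i+l,\al^*}(m+l)$,
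summands which occupy different positions in (\ref{stab2}) are orthogonal, and}
$$\langle\rlh_lx,\infty_ly\rangle=(-1)^{il+1+l(l-1)/2}\langle
x,\bar\mu_my\rangle.$$

{\bf Corollary 2} (periodicity). {\it If $\Phi_{*,\al}=\psi_{*,\al}=0$, then
$\rlh_l$ and $\infty_l$ are bijective, and the system of all groups, operators
and pairings of \S\,1, taken for $\al$ and $\al^*$, depends only on the parity
of $r=m,\dots,n$, up to a shift of degrees.}
\medskip

We quote the following standard facts; see \cite{GM}, Part I, Chapter 1, and
\cite{Mat}.
\medskip

{\bf Proposition 2.} {\it a) (Isotopy lemma.) Suppose that a smooth map of
manifolds is proper on a Whitney stratified subset and is a submersion on each
stratum. Then its restriction to this subset is a locally trivial bundle, with
trivializations preserving the strata.

b) (Conic structure.) Given finitely many analytic sets through $a$, choose an
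analytic Whitney stratification compatible with them. All small spheres centred
at $a$ are transversal to it. If the radius $\varepsilon$ of $B$ is small, there
is a homeomorphism $B\setminus a\to\partial B\times(0,\varepsilon]$ whose second
component is the distance to $a$, and under which each of the given sets $Z$
corresponds to $(Z\cap\partial B)\times(0,\varepsilon]$.} \quad$\Box$
\medskip

Recall also that transversal intersections of Whitney stratifications are
Whitney, and that transversality to a compact Whitney stratified set $K$ is an
open condition. Applying a) to $K\times\C$, subdivided by the graph of $f$, we
obtain:
\smallskip

{\it c) If $X_0$ is transversal to $K$, then the pairs $(K,K\cap X_t)$ with
small $|t|$ form a trivial family, by a trivialization preserving the strata of
$K$.}

\section{Realization of the isomorphisms (\protect\ref{stab})}

From now on $l$ is fixed and we work inside $T^{m+l}$. Thus $B$, $A$, $\sigma$
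and the other strata stand for their intersections with $T^{m+l}$, so that
$\dim\sigma=l$. The index $m+l$ is omitted: $Y_t=Y_t(m+l)$, $Y=Y_\delta$,
$M=M_{m+l}$, and so on.

\subsection{Adapted coordinates and the family of slices}

Put $q(w)=w_1^2+\dots+w_l^2$. Take a local holomorphic retraction onto $\sigma$
whose fibre over $a$ is $T$, and compose it with Morse coordinates for
$f|_\sigma$. This gives {\it adapted coordinates} $z=(z_1,\dots,z_l)$, for which
$z^{-1}(0)=T$ and the function
$$g=f-q\circ z$$
vanishes on $\sigma$. Note that $dg(a)=df(a)$. Consider the slices
$$F_{w,s}=\{v\in B\setminus A\mid z(v)=w,\ g(v)\ne s\}.$$
The fibre of $z:Y_t\to\C^l$ over $w$ is $F_{w,\,t-q(w)}$, and $F_{0,s}=Y_s(m)$.
\medskip

{\bf Lemma 1.} {\it If $B$ is small, then for $(w,s)$ in a neighbourhood of the
origin

a) the slices $F_{w,s}$ with $s\ne0$ form a locally trivial bundle;

b) there is a trivialization $\phi_w:B\cap T\to B\cap z^{-1}(w)$ of $z$, with
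$\phi_0=\Id$, which preserves $A$, $\sigma$ and the hypersurface $G=\{g=0\}$.}
\medskip

{\it Proof.} Let $\Pi$ be a limit at $a$ of tangent planes to a stratum
$\tau\ne\sigma$. By Whitney's condition (a), $\Pi$ contains $T_a\sigma$, on
which $dz$ is bijective and $dg=0$. By the Morse condition, $dg|_\Pi\ne0$. So
$d(z,g)$ maps $\Pi$ onto $\C^{l+1}$. By compactness of Grassmannians, the same
holds for the tangent planes of $\tau$ and for their limits at all points of a
small $B$.

The sphere $\partial B$ is transversal to $\tau\cap T$ and $\tau\cap T\cap G$,
which are the zero fibres of $z|_\tau$ and $(z,g)|_\tau$. Therefore $z$ and
$(z,g)$ are submersions on $\tau\cap\partial B$ over the origin, and hence over
a neighbourhood of it. On $\sigma$ the map $z$ is a chart, and on
$\sigma\cap\partial B$ it takes no small values.

For a), apply the isotopy lemma to the map $(v,s)\mapsto(z(v),s)$ on
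$B\times\C^\times$, with the product stratification subdivided by the graph of
$g$. The graph is transversal to the product strata and misses
$\sigma\times\C^\times$, and on it our map is $(z,g)$.

For b), apply the isotopy lemma to $z$, subdividing each $\tau\ne\sigma$ by
$G$. Away from $\sigma$ this is a Whitney stratification by transversality. At
a point of $\sigma$, a limit of tangent planes to $\tau\cap G$ has the form
$\Pi\cap\ker dg$, with $\Pi$ a limit of tangent planes to $\tau$. A
corresponding limit of secants lies in $\Pi$ by condition (b) for $\tau$, and
in $\ker dg$ because $\sigma\subset G$. So condition (b) holds along $\sigma$
too. \quad$\Box$

\subsection{The thimble}

Choose $\eta>0$ so that Lemma 1 applies for $|w|\le\eta$, $|s|\le2\eta^2$. By
Sard's theorem we may assume that $\eta$ is a regular value of $|z|$ on all
strata of $B$ and of $\partial B$, and on their intersections with $X_0$. Then
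$K=B\cap\{|z|\ge\eta\}$ is Whitney stratified and transversal to $X_0$. Take
$\delta<\eta^2/2$ so small that Proposition 2c) applies to $K$ over $D$. For
$t\in D$ put
\begin{gather*}
\Omega=\{w\in\C^l\mid|w|\le\eta\},\qquad Q_t=\Omega\cap q^{-1}(t),\\
\Delta_t=\{\sqrt t\,u\mid u\in\R^l,\ |u|<1\}\quad(t\ne0),\qquad
\Delta_0=\emptyset.
\end{gather*}
So $\Delta_t$ is the open thimble, and its boundary is the vanishing sphere of
the quadric $Q_t$. For $Z\subset\C^l$ write $Y_t|Z=Y_t\cap z^{-1}(Z)$.
\medskip

{\bf Lemma 2.} {\it For every $t\in D$, the maps
$$H^{lf}_*(Y_t|\Delta_t)\leftarrow H^{lf}_*(Y_t|(Q_t\cup\Delta_t))\to
H^{lf}_*(Y_t|\Omega)\to H^{lf}_*(Y_t),$$
given by restriction and by inclusions, are isomorphisms.}
\medskip

{\it Proof.} Call a space a {\it collar} if it is homeomorphic to a product
$Z\times(0,1]$. A fibre bundle over a collar is a collar. A collar has
$H^{lf}_*=0$ with any local coefficients, since $H^{lf}_*((0,1])=0$. For a
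closed subset $Z'\subset Z$ there is the exact sequence
$$\dots\to H^{lf}_j(Z')\to H^{lf}_j(Z)\to H^{lf}_j(Z\setminus Z')\to\cdots,$$
so for each arrow it is enough to show that the part removed or added is
acyclic.

{\it First arrow.} By Lemma 1b), $Y_t|Q_t\cong Q_t\times Y_0(m)$. This is a
collar, because $Y_0(m)$ is one by the conic structure.

{\it Second arrow.} Let $E=\{w\in\Omega\mid|q(w)|=|w|^2\}$. This closed set
consists of the complex multiples of real vectors in $\Omega$; in other words,
it is the union of the spheres $\sqrt c\,S^{l-1}$, $|c|\le\eta^2$. We enlarge
$Q_t\cup\Delta_t$ first to $Q_t\cup E$ and then to $\Omega$. By Lemma 1a),
$Y_t$ is a bundle over $\Omega\setminus Q_t$, so it suffices to check that both
added subsets of $\Omega$ are collars.

The first, $E\setminus(Q_t\cup\Delta_t)$, is fibred by $q$ over the half-open
annulus $\{|c|\le\eta^2\}\setminus[0,t]$. For the second, consider the proper
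map $w\mapsto(q(w),|w|^2)$. It is critical only where $\bar w$ is proportional
to $w$, that is, where $|q(w)|=|w|^2$. Hence it fibres
$\Omega\setminus(Q_t\cup E)$ over the collar
$$\{(c,\rho)\mid c\ne t,\ |c|<\rho\le\eta^2\}$$
(with empty fibre if $l=1$).

{\it Third arrow.} By the choice of $\delta$, the added parts
$Y_t\cap\{|z|>\eta\}$ form a trivial family over $D$, so we may take $t=0$. Now
$Y_0$ is a collar, and $Y_0|\Omega$ is acyclic by the first two arrows, as
$\Delta_0$ is empty. Therefore their difference is acyclic. \quad$\Box$

\subsection{Construction of the maps $\Sigma^l$ and $\dar^l$}

Give $\Delta=\Delta_\delta$ the orientation of the standard basis
$e_1,\dots,e_l$ of $\R^l$. Orient the disc $\nabla=\Omega\cap\sqrt{-1}\,\R^l$
by $-\sqrt{-1}\,e_1,\dots,-\sqrt{-1}\,e_l$. Both discs lie in the star-shaped
set $\Omega\cap\{\operatorname{Re}q<\delta\}$. Over this set $Y$ is a trivial
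bundle with fibre $Y(m)$; take a trivialization which is the identity over $0$.

For $x\in\cH_i(m)$, let $\Sigma^lx$ be the class corresponding by Lemma 2 to
$\Delta\times x\in H^{lf}_{i+l}(Y|\Delta)$. By the K\"unneth formula,
$\Sigma^l$ is an isomorphism.

The Poincar\'e dual of the third arrow in Lemma 2 is the reduction
$\bar\chi_*\to H_*(Y|\Omega,\partial(Y|\Omega))$ modulo $\{|z|\ge\eta\}$, which
is therefore bijective. For $y\in\bar\chi_*(m)$, let $\dar^ly$ be the class
whose reduction is $\nabla\times y$.

The disc $\nabla$ misses $Q_\delta$ and meets $\Delta$ only at $0$,
transversally, with index $(-1)^{l+l(l-1)/2}$. Hence
\begin{equation}\label{pair}
\langle\Sigma^lx,\dar^ly\rangle=(\Delta\times x)\cdot(\nabla\times y)
=(-1)^{il}(-1)^{l+l(l-1)/2}\langle x,y\rangle.
\end{equation}
Both pairings are perfect, so $\dar^l$ is an isomorphism as well. This proves
Theorems 1 and 4A).
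\medskip

{\bf Lemma 3.} {\it $M\Sigma^l=(-1)^l\Sigma^lM_m$ and
$\bar\mu\,\dar^l=(-1)^l\dar^l\bar\mu_m$.}
\medskip

{\it Proof.} The isomorphisms $H^{lf}_*(Y_t|\Delta_t)\to H^{lf}_*(Y_t)$ commute
with transport along $C$. Indeed, the same map is defined for the total spaces
over any closed arc of $C$, because the total space of the $Y_t|Q_t$ is again a
collar by Lemma 1b), and this map commutes with the inclusions of the fibres.

The family of discs $\Delta_t$, $t\in C$, deformation retracts to the circle of
their centres. By Lemma 1a), the family $Y_t|\Delta_t$ is therefore isomorphic
to the family of products $\Delta_t\times Y_t(m)$. One turn of $t$ changes the
sign of $\sqrt t$, and so acts on $\Delta$ by $-\Id$, which has degree
$(-1)^l$. On the homology of the second factor it acts by $M_m$. This gives the
first formula. The second follows from it by (\ref{pair}) and the invariance of
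the pairings. \quad$\Box$

\section{Proof of the main theorems}

Put $U=B\setminus A$, and consider the total space of the family and a map from
it:
\begin{gather*}
W=\{(v,t)\in U\times D\mid f(v)\ne t\},\\
p:W\to U\times\C^\times,\qquad p(v,t)=(v,f(v)-t).
\end{gather*}
The space $W$ is a manifold with corners, and $Y$ is its fibre over $\delta$.
By (\ref{ls}), $L_\al$ is induced by $p$ from
$L_{\hat\al}\boxtimes L_{\al_1}$.
\medskip

{\bf Lemma 4.} {\it a) $H_*(W,\partial W)=0$.

b) The map $p$ is a homotopy equivalence.

c) So is the inclusion $b\setminus A\subset U$, where $b$ is the intersection
of $T$ with any closed ball in $B$ centred at $a$.}
\medskip

{\it Proof.} a) The fibre $Y_0$ is a collar, and so is the rest of $W$, being a
bundle over $D\setminus0$. Hence $H^{lf}_*(W)=0$ for all local coefficients,
and a) follows by duality.

For b) and c) we compare two systems of neighbourhoods in the usual way. If
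$Z_1\subset Z_2\subset Z_3\subset Z_4$, and $Z_1\subset Z_3$ and
$Z_2\subset Z_4$ are homotopy equivalences, then so is $Z_3\subset Z_4$.

b) Take a smaller ball $B'$ on which $|f|\le\delta/4$, and then a small disc
$D'$ of radius at most $\delta/4$. Let $Z_4$ be the set of all
$(v,t)\in U\times\C$ with $f(v)\ne t$; the formula for $p$ identifies it with
$U\times\C^\times$. Put
$$Z_3=W,\quad Z_2=Z_4\cap\{v\in B',\ |f(v)-t|\le\delta/2\},\quad
Z_1=Z_4\cap(B'\times D').$$
The inclusion $Z_2\subset Z_4$ is an equivalence by the conic structure. Next,
$W$ deformation retracts to its part over $D'$. By Proposition 2c) and b), the
portion of this part in the shell between $\partial B'$ and $\partial B$ is the
product of $D'\times\partial Y_0$ and a segment. Contracting the segment
retracts this part to $Z_1$.

c) Take $Z_4=U$, $Z_3=U\cap z^{-1}(\Omega)$, and $Z_2=B'\setminus A$ for a small
ball $B'$. Let $Z_1$ be the image under $\phi$ of
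$\Omega'\times(b'\setminus A)$, with still smaller balls $\Omega'$ and $b'$. By
Lemma 1b) and the conic structure, the inclusions $Z_1\subset Z_3$,
$Z_2\subset Z_4$ and $b\setminus A\subset Z_3$ are equivalences. \quad$\Box$
\medskip

The homology of $\C^\times$ with coefficients in $L_{\al_1}$ vanishes if
$\al_1\ne1$. So Lemma 4c) and the K\"unneth formula give, for every $\al$,
\begin{equation}\label{kunn}
H_j(U\times\C^\times;L_{\hat\al}\boxtimes L_{\al_1})=\psi_{j,\al}\oplus
\psi_{j-1,\al}.
\end{equation}

{\bf Proposition 3.} {\it For every $l\ge0$ there is an exact sequence}
$$\dots\to\bar\chi_j\xrightarrow{\ \Var\ }\chi_j\xrightarrow{\ p_*\ }
\psi_j\oplus\psi_{j-1}\to\bar\chi_{j-1}\to\cdots.$$

{\it Proof.} Let $Y'\subset\partial W$ be the union of $Y$ and all the
$\partial Y_t$, $t\in D$. The latter form a product $D\times\partial Y$, so $Y'$
deformation retracts to $Y$. We claim that the required sequence is that of the
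pair $(\partial W,Y')$. By Lemma 4, $p$ identifies $H_j(\partial W)$ with the
group (\ref{kunn}). Transport along $C$ presents $\partial W$ as $Y'$ with
$[0,1]\times Y$ attached along its boundary. Hence, by excision, sweeping
relative cycles along $C$ is an isomorphism
$\bar\chi_j\to H_{j+1}(\partial W,Y')$. The chain swept out by $y$ has boundary
$hy-y-C\times\partial y$, and the last term bounds $D\times\partial y$ in $Y'$.
So the boundary operator is $\Var$. \quad$\Box$
\medskip

{\bf Lemma 5.} {\it If $l\ge1$, there is a graded subspace
$P_\al\subset\chi_{*,\al}$ on which $J$ vanishes and which $p_*$ maps
isomorphically onto $H_*(U\times\C^\times)$.}
\medskip

{\it Proof.} If $\al_1\ne1$, take $P_\al=0$. Let $\al_1=1$. For
$u\in S^1\subset\C$ put $w(u)=(\eta u,0,\dots,0)$, and carry a small ball
$b\subset T$ around this circle:
$$\kappa:b\times S^1\to B,\qquad\kappa(v,u)=\phi_{w(u)}(v).$$
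Then $f\circ\kappa=\eta^2u^2+g\circ\kappa$. Since $g\circ\kappa$ vanishes on
$a\times S^1$, we can choose $b$ so that $|g\circ\kappa|<\eta^2/2$. The image of
$\kappa$ then misses $X_0$. Push this image to $\partial B$ along a conic
structure for $A$ and $X_0$. The trace of the homotopy is compact and misses
$X_0$, so it misses $X_\delta$ once $\delta$ is small enough. Thus $\kappa$
restricts to a map $(b\setminus A)\times S^1\to Y$ which is homotopic to a map
into $\partial Y$. Let $P_\al$ be its image in homology; then $J(P_\al)=0$.

The composition of this map with $p$ is homotopic to
$(v,u)\mapsto(v,\eta^2u^2)$. To see this, shrink $w(u)$ to $0$ in the first
component, and use the linear homotopy in the second, where
$|g\circ\kappa-\delta|<\eta^2$. By Lemma 4c), and because $2$ is invertible in
$\C$, the composition induces an isomorphism in homology. \quad$\Box$
\medskip

{\it Proof of Theorems 1$'$, 2, 3 and 4B).} By Lemma 5, $p_*$ is surjective. By
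Proposition 3, $\Var$ is then injective and
\begin{equation}\label{split}
\chi_{*,\al}=\Var(\bar\chi_{*,\al})\oplus P_\al.
\end{equation}
Put $\infty_l=\Var\circ\dar^l$, and decompose $P_\al$ according to
(\ref{kunn}). This gives the second row of (\ref{stab2}) and Theorem 3b). By
(\ref{mons}) and Lemma 3,
$$J\infty_l=(\bar\mu-\Id)\dar^l=\dar^l((-1)^l\bar\mu_m-\Id).$$
Together with $J(P_\al)=0$ this is Theorem 2b).

Give $\bar\cH_{i+l,\al}$ the decomposition dual to that of
$\chi_{2m-i+l,\al^*}$, so that the orthogonality in Theorem 4B) holds. The last
two summands are dual to $\psi_{2m-i+l,\al^*}$ and $\psi_{2m-i+l-1,\al^*}$.
Hence they are $\Phi_{i-l,\al}$ and $\Phi_{i-l+1,\al}$, and their sum is the
annihilator of the image of $\Var$. The first summand is the annihilator
$P^\perp$ of $P_{\al^*}$.

By (\ref{adj}), $\tVar$ is the transpose of $-\Var\circ\bar\mu^{-1}$. In view of
(\ref{split}) and the injectivity of $\Var$, it kills the summands $\Phi$ and
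maps $P^\perp$ isomorphically onto $\cH_{i+l,\al}$. Let $\rlh_lx$ be the element
of $P^\perp$ which it sends to $\Sigma^lx$. This gives the first row of
(\ref{stab2}) and Theorem 3a).

The image of $\tilde J$ lies in $P^\perp$, since $\tilde J$ is the transpose of
$J$. So Theorem 2a) may be checked after applying $\tVar$. It then reads
$(M-\Id)\Sigma^l=\Sigma^l((-1)^lM_m-\Id)$, which is Lemma 3. Finally, by
(\ref{adj}) and Lemma 3,
$$\langle\rlh_lx,\infty_ly\rangle=-\langle\Sigma^lx,\bar\mu\,\dar^ly\rangle
=(-1)^{l+1}\langle\Sigma^lx,\dar^l\bar\mu_my\rangle,$$
and (\ref{pair}) turns this into the formula of Theorem 4B).

It remains to see that the maps are almost canonical. Two trivializations over
a star-shaped set which agree over $0$ are isotopic, and decreasing $\eta$ or
$b$ does not change the classes constructed. So $\Sigma^l$, $\dar^l$ and $P_\al$
depend only on $z$, and they determine everything else. Replacing $z_j$ by
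$-z_j$ reverses the orientations of $\Delta$ and $\nabla$ and preserves
$P_\al$. Hence it changes the sign of all four maps. \quad$\Box$
\medskip

{\it Proof of the corollaries.} Corollary 1 is obtained by substituting
Theorems 2 and 3 into (\ref{mons}). Under the hypothesis of Corollary 2, the
groups $\psi$ vanish for both $\al$ and $\al^*$. By Propositions 3 and 1, all
variation operators are then bijective for every $r\ge m$. The whole system is
thus recovered from the two graded spaces $\cH_{*,\al}(r)$ and
$\cH_{*,\al^*}(r)$ with the operator $M_r$. Namely, $\tVar_r$ identifies
$\bar\cH(r)$ with $\cH(r)$ and $\tilde J_r$ with $M_r-\Id$, and the rest is given
by duality. By Lemma 3, $\Sigma^{l+2}(\Sigma^l)^{-1}$ identifies these data for
$r=m+l$ and $r=m+l+2$. \quad$\Box$
\medskip

{\bf Remark.} The following comparison with \cite{V2}, \S\,3.3, is not needed
for the proofs. There $\Sigma^l$ and $\dar^l$ are obtained by sweeping $l$ times
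over a real segment and over the imaginary axis; the iterated sweeps fill the
discs $\Delta$ and $\nabla$. The summands $\psi$ are built there from small
balls centred on $\sigma\cap X_\delta$, with a symmetrization when $l=1$. The
circle of Lemma 5 is homologous to the sum of two small circles about the
points $z_1=\pm\sqrt\delta$, so it covers both cases at once. Given these data,
Theorems 3 and 4B) leave no freedom in $\infty_l$ and $\rlh_l$. This is why the
figure-eight and S-shaped contours of \cite{V2} can be dispensed with.

\end{document}
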